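\documentclass[aps,twocolumn,superscriptaddress,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gap}{\Delta_{\mathrm{g}}}

\begin{document}

\title{Universality of advective entropy transport from the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a strongly interacting Fermi gas flows through a constriction, the entropy carried per particle has been observed to depend on the reservoirs but not on the constriction. This finding rests on scans of two parameters of one device, and its origin, accuracy, and value have remained open. Here, we prove a universality law of this kind for every passive channel, at arbitrary bias and interaction strength, provided that the gas reaches the channel through a hydrodynamic lead. Energy conservation and the second law pin the transported entropy to the equilibrium entropy per particle in the cross section of the lead. Apart from a mechanical term that we identify, the deviation is exponentially small in the P\'eclet number of the lead, and it also vanishes whenever a finite current flows with vanishing dissipation. The underlying inequality is optimal. We obtain the universal function across the BCS-BEC crossover from the equation of state and derive the nonlinear reciprocity of the advective current. We also show that a small Lorenz number limits how much a constriction can change the Seebeck coefficient, and that cold mean-field contacts cannot supply the observed entropy. Whether existing experiments lie in the pinned regime depends on the thermal conductance of their leads, which can be measured separately.
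\end{abstract}

\maketitle

\section{Introduction}
Currents far from equilibrium usually depend on the microscopic details of the conductor. Thermoelectric coefficients are especially sensitive, since they measure how transmission varies with energy. A classical exception is the throttling process of Joule and Thomson, in which the enthalpy per particle is carried unchanged through any porous plug~\cite{joule}. A thermodynamically equivalent process has been realized in Fermi gases~\cite{ji}. In linear response, the thermopower of a hydrodynamic conductor is likewise tied to its equilibrium entropy per particle~\cite{rech,andreev,lucas}, but this requires local equilibrium in the conductor itself.

Experiments on strongly interacting $^6$Li have found a comparable simplicity in a ballistic channel far from local equilibrium. Fabritius \emph{et al.} measured $1.18(3)\,k_B$ of entropy per transported atom, although the equilibrium value in the channel was estimated at $7\times10^{-4}\,k_B$~\cite{fabritius}. Mohan \emph{et al.} showed that this quantity is insensitive to the gate potential and confinement throughout the BCS-BEC crossover, and proposed that it is a universal function of the reservoir state~\cite{mohan}. In linear response, by contrast, it can be tuned with the gate~\cite{hausler}. A recent Keldysh calculation with mean-field reservoirs gives an entropy current that depends on the transparency and oscillates with the bias~\cite{bertolusso}. A neural model trained on the experiment reproduces the dynamics without identifying a mechanism~\cite{twin}. To our knowledge, no derivation of the universality exists.

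Here, we derive it from a property of the gas upstream of the channel. A channel that transmits more or less entropy than the flow delivers must make up the difference by heat conduction in the approaching gas. The required temperature gradient grows exponentially along the stream, as is familiar from advection-diffusion problems~\cite{wehner}. We compute the least entropy that this gradient produces and compare it with the total allowed by the biases. The result goes beyond Ref.~\cite{mohan} in covering all passive channels, giving an optimal error bound, and identifying the universal function. Our treatment is entirely analytical, and we set $k_B=1$.

\section{Universal transport through an arbitrary channel}
Two reservoirs $L$ and $R$, with biases $\Delta\mu=\mu_L-\mu_R$ and $\Delta T=T_L-T_R$, exchange steady currents of particles $I_N>0$ and energy $I_U=uI_N$. Each particle removes from the left reservoir the entropy
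\begin{equation}
\alpha=\frac{u-\mu_L}{T_L}
\end{equation}
and adds $(u-\mu_R)/T_R$ to the right one. The entropy produced per particle is therefore
\begin{equation}
\Sigma\equiv\frac{\dot S}{I_N}=\frac{\Delta\mu+\alpha\Delta T}{T_R}.
\label{eq:Sigma}
\end{equation}
The experiments record the slope of the entropy imbalance against the particle imbalance, which is $\dd\Delta S/\dd\Delta N=\alpha+\Sigma/2$. It depends on the channel only through $\alpha$.

We call a \emph{lead} any slender stretch of gas $0\le y\le\ell$ that begins in equilibrium with the left reservoir and carries the whole current. Let $\bar s(\mu,T)$ be the equilibrium entropy of a cross section divided by its particle number, $h=\mu+T\bar s$ the enthalpy per particle, and $p$ the pressure variable of the cross section (App.~\ref{app:lead}). Their values at the inlet are $\bar s_L$, $h_L$, and $p_L$. Everything beyond $y=\ell$ counts as the channel, including the gate and any superfluid pockets. We make three assumptions.

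(i) The lead is hydrodynamic. Its temperature obeys $T(0)=T_L$ and
\begin{equation}
I_U=I_N\left[h(T,p_L)+r(y)\right]-\Lambda\,\frac{\dd T}{\dd y},\quad |r|\le\epsilon,
\label{eq:lead}
\end{equation}
and it produces entropy at a rate of at least $\int\Lambda(\dd\ln T/\dd y)^2\dd y$. The line conductivity $\Lambda>0$ may vary with position and state. The remainder $r$ collects kinetic and potential energy, pressure changes, viscous work, and superfluid counterflow. It is small for slow flow of a normal gas along a smooth, level lead.

(ii) The specific heat satisfies $c_p=(\partial h/\partial T)_{p_L}\ge c>0$ at the temperatures reached in the lead.

(iii) The channel is passive: it conserves particles and energy and has a non-negative entropy production.

The channel may thus be ballistic, disordered, or superfluid, and may dissipate through Andreev reflections or through phase slips and vortices~\cite{wili}. We need neither its current-bias relation nor small biases.

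The thermal conductance and P\'eclet number of the lead are
\begin{equation}
K=\left(\int_0^\ell\frac{\dd y}{\Lambda}\right)^{-1},\qquad \Pe=\frac{cI_N}{K}.
\end{equation}
Let $\delta$ have the sign of $\alpha-\bar s_L$ and the magnitude $\max(|\alpha-\bar s_L|-\epsilon/T_L,0)$. Our central result, proved in App.~\ref{app:proof}, is that $\theta=1-\delta(e^{\Pe}-1)/c$ is positive and
\begin{equation}
\boxed{\;\frac{\Sigma}{c}\ge\ln\theta+\frac1\theta-1+\frac{(\theta-1)^2}{\theta\,(e^{\Pe}-1)}\;}
\label{eq:main}
\end{equation}
for every channel. Eliminating $\Sigma$ gives the explicit bound
\begin{equation}
|\alpha-\bar s_L|\le\frac{\epsilon}{T_L}+\frac{cB}{e^{\Pe}-1},
\label{eq:explicit}
\end{equation}
where
\begin{align}
B&=\max\left\{\frac{|\Delta T|}{T_L},\;e^{x+\sqrt{2x}}-1\right\},\nonumber\\
x&=\frac{\max\{\Delta\mu+\bar s_L\Delta T+\epsilon|\Delta T|/T_L,\,0\}}{cT_R}.
\label{eq:B}
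\end{align}
For given lead parameters, the channel enters this bound only through the current that it lets pass.

The content of Eq.~\ref{eq:main} is clearest for $\Sigma\ll c$. Then $\theta$ is close to one, and to leading order
\begin{equation}
|\delta|\le\sqrt{\frac{2c\,\Sigma}{e^{2\Pe}-1}}.
\label{eq:small}
\end{equation}
There are two routes to universality. A large current suppresses $\delta$ exponentially. Alternatively, a current that stays finite as the bias vanishes forces $\delta\to0$ at any $\Pe>0$. The step-like current-bias curves of Refs.~\cite{fabritius,mohan} favor both routes. In an Ohmic channel at small bias, $\Sigma$ and $\Pe$ vanish together and the bound stays finite, which leaves room for the gate dependence of Ref.~\cite{hausler}.

Equation~\ref{eq:main} cannot be improved. For constant $c_p$ and $\epsilon=0$, every point on its boundary is approached by a reversible energy filter (App.~\ref{app:proof}). When neither route is available, there are passive channels that deviate by the full allowed amount.

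As an illustration, take $c=2$, $\Delta\mu=0.1\,T$, $\Delta T=0$, and $\Pe=5$. The last term of Eq.~\ref{eq:explicit} is then $0.006$. In a uniform lead $\Pe=v\ell/D_T$, with flow speed $v$ and thermal diffusivity $D_T$. If $D_T=2\hbar/m$, the scale of diffusivities in the homogeneous unitary gas~\cite{patel}, this requires $\ell\approx100\,\mu$m for $^6$Li at $v=1$\,mm/s. At $100$\,nK, $\epsilon/T$ is of order $mv^2/2T\approx0.004$. All channels carrying this current then give $\alpha=\bar s_L$ to about $0.01\,k_B$.

\section{The universal function across the crossover}
Consider harmonic transverse confinement in the local density approximation. Let $P(\mu,T,a)$ be the pressure of the homogeneous gas at scattering length $a$, and $s$ its entropy per particle. Integration over a cross section~\cite{bertaina,hou} gives the limiting value of $\alpha$ (App.~\ref{app:thermo}),
\begin{equation}
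\bar s=\frac1P\,\frac{\partial}{\partial T}\int_{-\infty}^{\mu}P\,\dd\mu'=\frac1P\int_0^P s(P',T,a)\,\dd P'.
\label{eq:sbar}
\end{equation}
The trap frequencies cancel, so a tapered lead has the same $\bar s$ as a uniform one. If the inlet lies at the potential minimum of a harmonic reservoir, $\bar s$ depends only on the entropy per particle $S/N$ and the interaction strength $1/k_Fa$ of that reservoir. These are the two variables proposed in Ref.~\cite{mohan}.

At unitarity and in the BCS limit, $P\propto T^{5/2}f(q)$ with $q=\mu/T$, and
\begin{equation}
\bar s=\frac{7}{2f(q)}\int_{-\infty}^q f(q')\,\dd q'-q .
\label{eq:scale}
\end{equation}
The unitary $f$ has been measured~\cite{ku}, so there is no free parameter. Simple limits are
\begin{equation}
\bar s=\begin{cases}
\tfrac56\,S/N&\text{degenerate ideal Fermi gas},\\
S/N-\tfrac12&\text{classical atoms},\\
S/N-\tfrac14&\text{classical dimers}.
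\end{cases}
\label{eq:limits}
\end{equation}
For ideal dimers at the condensation point, $\bar s=7\zeta(7/2)/[4\zeta(5/2)]\approx1.47$ per atom. At any interaction strength for which the thermal expansion coefficient is non-negative,
\begin{equation}
\alpha_r\le\bar s\le S/N,
\label{eq:order}
\end{equation}
where $\alpha_r=(\partial S/\partial N)_T$ is the dilatation coefficient of the harmonic reservoir.

The transported entropy is therefore set by the reservoir, however degenerate the channel may be in equilibrium. For $S/N=1.59$, the first two lines of Eq.~\ref{eq:limits} give $1.33$ and $1.09$, to be compared with the measured $1.18(3)$~\cite{fabritius}. This checks the scale only, since the gas was between these limits and the trap was anharmonic.

\section{Advectively dominated flow}
The data of Refs.~\cite{fabritius,mohan} are described by the ansatz
\begin{align}
I_N&=I_{\rm exc}\tanh\left[(\Delta\mu+\alpha_c\Delta T)/\sigma\right],\nonumber\\
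I_S&=\alpha_cI_N+G_T\Delta T/T,
\label{eq:ansatz}
\end{align}
with entropy current $I_S$, Seebeck coefficient $\alpha_c$, and thermal conductance $G_T$. There, the same $\alpha_c$ appears in both lines because a dissipation potential is postulated. Such reciprocity generally fails beyond linear response, but in the pinned regime it follows from the second law.

Place a second, identical lead downstream, and let both be normal with $r=0$. Writing the entropy as a function $\bar s(h,p)$, we show in App.~\ref{app:two} that a current $I_N>0$ requires
\begin{equation}
\bar s(u,p_R)-\bar s(u,p_L)\ge-\frac{(h_R-u)^2}{2cT_m^2}\,e^{-2\Pe},
\label{eq:direction}
\end{equation}
where $T_m$ is the smaller of $T_R$ and $T(u,p_R)$. At fixed enthalpy, the entropy decreases with pressure. For $\Pe\to\infty$, the gas can therefore flow only toward lower $p$. Since
\begin{equation}
p_L-p_R=(\partial_\mu p)\,(\Delta\mu+\bar s\,\Delta T)+O(\text{bias}^3)
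\end{equation}
with coefficients taken at the mean state, the entropy carried per particle also fixes the combination of biases at which the flow reverses.

In the same limit $u=h_L$, so the process is a Joule-Thomson throttling. For slowly draining reservoirs, $\dd S_L=\bar s_L\,\dd N_L$, and conservation of particles and energy then determines the right reservoir. The entire path through state space is universal for as long as $\Pe\gg1$, and the channel sets only the speed along it.

A solvable example shows how the gate loses control. Let the channel transmit particles at one energy $E_0$, set by a gate, in parallel with a heat leak of conductance $K_{\rm ch}$. For constant $c_p=c$, fixed reservoirs, and fixed current (App.~\ref{app:two}),
\begin{equation}
T_L\frac{\partial\alpha}{\partial E_0}=\left[1+\frac{2K_{\rm ch}}{K}\,\frac{\sinh\Pe}{\Pe}\right]^{-1}.
\label{eq:gate}
\end{equation}
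For $0<K_{\rm ch}\ll K$, the gate has almost full control at small current and exponentially little at large current, although the channel remains the thermal bottleneck.

Finally, the observed entropy cannot be supplied by cold mean-field contacts. Suppose that the upstream contact is a BCS gas at rest at $(\mu_L,T_L)$, with gap $\gap$ and $M$ transverse modes. A one-way flux bound of the type due to Pendry~\cite{pendry,whitney} gives, for any channel (App.~\ref{app:bcs}),
\begin{equation}
\alpha\le\frac{2M(\gap+T_L)}{\pi\hbar I_N}\,e^{-\gap/T_L}.
\label{eq:bcs}
\end{equation}
Reference~\cite{fabritius} reports $\gap/T\approx17$ and $I_N\approx n_m\gap/2\pi\hbar$ for $n_m$ occupied modes, so that $\alpha\lesssim2\times10^{-7}M/n_m$. At $\Delta T=0$ the slope $\alpha+\Sigma/2$ could then hardly exceed $\Delta\mu/2T$. This is about $0.4$ at the representative bias of that work and vanishes as the bias relaxes. Multiple Andreev reflection between such contacts thus cannot give a constant slope of $1.18$ at any transparency. The contact must be driven away from the reservoir state, as the lead allows, or carry heat by excitations beyond mean field.

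\section{Diffusive transport and the Lorenz number}
At small bias, the hydrodynamic assumption can be dropped. Let the fixed parts of the device be any linear, reciprocal conductors, normal or superfluid and of any shape. Joined directly, they have conductance $G_0$, Seebeck coefficient $\alpha_0$, and thermal conductance $K_0$. Now insert a passive channel in series, leaving these parts unchanged. If the whole device follows Eq.~\ref{eq:ansatz}, with $G=I_{\rm exc}/\sigma$ and Lorenz number $L=G_T/TG$, then (App.~\ref{app:linear})
\begin{equation}
(\alpha_c-\alpha_0)^2\le L\left(\frac{K_0}{G_T}-1\right)\left(1-\frac{G}{G_0}\right).
\label{eq:lorenz}
\end{equation}
This is a model-independent form of the known extra resistance between mismatched thermoelectric elements~\cite{apertet,andreev}; nonlinear series circuits of specified elements are treated in Ref.~\cite{raux}.

Equation~\ref{eq:lorenz} links the two main observations of Ref.~\cite{mohan}. A constriction that lowers the thermal conductance by a given factor shifts $\alpha_c$ by at most a multiple of $\sqrt L$. A stronger violation of the Wiedemann-Franz law therefore makes the Seebeck coefficient more robust. For two uniform normal leads, $G_0^{-1}=0$, $\alpha_0=\bar s$, and $K_0=K/2$, so that
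\begin{equation}
|\alpha_c-\bar s|\le\sqrt{\frac{K\sigma}{2TI_{\rm exc}}}.
\label{eq:sigma}
\end{equation}
Because $\alpha_c$ is a constant in Eq.~\ref{eq:ansatz}, a sharp step $\sigma\to0$ fixes it over the whole range of biases that the ansatz describes.

\section{Conclusions}
We have shown that a hydrodynamic lead makes the entropy transported per particle independent of the channel, with the optimal accuracy of Eq.~\ref{eq:main} and the value of Eq.~\ref{eq:sbar}. The result holds for all passive channels and biases, and it also yields the reciprocity built into the phenomenological model. It does not determine the magnitude of the current, which remains a property of the channel.

We have not established that this mechanism accounts for all the data of Ref.~\cite{mohan}. The currents quoted above correspond to $\Pe\approx2.6\,c\,n_mG_T^0/K$, where $G_T^0=\pi T/3\hbar$, and we know of no measurement of $K$ for the tapered regions that could serve as leads. We have not shown that Eq.~\ref{eq:sbar} reproduces the measured rise of $\alpha_c$ with $1/k_Fa$, which calls for the real trap potential. The bounds can be weak on the Ohmic BCS side, and $\epsilon$ need not be small in a deeply superfluid lead. By Eq.~\ref{eq:order}, the values $\alpha_c<\alpha_r$ found in linear response~\cite{husmann,hausler} lie outside the pinned regime of harmonic reservoirs.

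A direct test would place a long, level lead in front of a gated channel. At fixed current, the range over which the gate can tune $\alpha$ must shrink exponentially with the length of the lead, down to the floor set by $\epsilon$.

\appendix
\section{Hydrodynamics of the lead}
\label{app:lead}
This appendix relates assumption (i) to standard hydrodynamics~\cite{landau}. In a slender lead each cross section is in equilibrium~\cite{bertaina,hou}. For a transverse harmonic potential $V_\perp$, the area element is $A\,\dd V_\perp$ with $A=2\pi/m\omega_x\omega_z$. The pressure integrated over the section is $Ap$, where
\begin{equation}
p(\mu,T)=\int_{-\infty}^{\mu}P(\mu',T)\,\dd\mu'
\label{eq:p}
\end{equation}
and $\mu$ is the local chemical potential on the axis. For a box-shaped section, $A$ is the area and $p=P$. In both cases the line density is $n_1=A\nu$ with $\nu=\partial_\mu p$, and
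\begin{equation}
\dd p=\nu(\dd\mu+\bar s\,\dd T),\qquad \dd h=T\dd\bar s+\dd p/\nu .
\label{eq:GD}
\end{equation}

The energy current is
\begin{align}
I_U={}&I_N\left[h(T,p)+V+mv^2/2\right]+W\nonumber\\
&+T\bar s\,n_s(v_n-v_s)-\Lambda T',
\end{align}
where a prime denotes $\dd/\dd y$. Here $V$ is the potential on the axis relative to the inlet, $n_s$ is the superfluid line density, and $v_n$ and $v_s$ are the normal and superfluid velocities. The term $W$ contains viscous work and the remaining terms of higher order in the velocities. This is Eq.~\ref{eq:lead} with
\begin{align}
r={}&h(T,p)-h(T,p_L)+V+mv^2/2\nonumber\\
&+\left[W+T\bar s\,n_s(v_n-v_s)\right]/I_N.
\end{align}
Smooth optical walls exert no friction. In a normal lead with negligible longitudinal viscous stress, force balance gives $\dd p/\nu=-\dd(V+mv^2/2)$, so $r$ is of order $|V|+mv^2/2$. A superfluid core whose counterflow is limited to a speed $v_c$ adds at most $T\bar s\,n_sv_c/I_N$ to $|r|$. This vanishes continuously at the transition.

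The local entropy per particle varies across a harmonic section, so a temperature gradient also drives a circulation. To leading order in $T'$ this only changes $\Lambda$. In a uniform normal lead with density $n$ and viscosity $\eta$, the Stokes equation is $\nabla_\perp\cdot(\eta\nabla_\perp v)=n(\mu'+sT')$. Its integral over the section gives $\mu'=-\bar sT'$. Hence $v=v_0-\chi T'$, where $-\nabla_\perp\cdot(\eta\nabla_\perp\chi)=n(s-\bar s)$. Integrating by parts, the entropy current is $\bar sI_N-\Lambda T'/T$ with
\begin{equation}
\Lambda=\int\left(\lambda+T\eta|\nabla_\perp\chi|^2\right)\dd x\,\dd z ,
\end{equation}
where $\lambda$ is the bulk thermal conductivity. Conduction and shear together produce entropy at the rate $\Lambda(T'/T)^2$ per unit length, as assumed. The dilute edge of the cloud requires a kinetic cutoff, so we treat $\Lambda$ as a coefficient to be measured.

\section{Proof of the universal bound}
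\label{app:proof}
Define $t=T/T_L$ and $\xi=I_N\int_0^y\dd y'/\Lambda$, so that $0\le\xi\le\Pe/c$. Using $u-h_L=T_L(\alpha-\bar s_L)$, Eq.~\ref{eq:lead} becomes
\begin{equation}
\frac{\dd t}{\dd\xi}=\frac{h(T,p_L)-h_L}{T_L}-(\alpha-\bar s_L)+\frac{r}{T_L},
\label{eq:ode}
\end{equation}
with $t(0)=1$. Assumptions (i) and (iii) give
\begin{equation}
\Sigma\ge\int_0^{\Pe/c}\left(\frac1t\frac{\dd t}{\dd\xi}\right)^2\dd\xi.
\label{eq:prod}
\end{equation}
If $\delta=0$, Eq.~\ref{eq:main} reduces to $\Sigma\ge0$.

Let $\delta<0$. The last two terms of Eq.~\ref{eq:ode} sum to at least $-\delta>0$. Thus $t$ increases whenever $t=1$ and cannot fall below one. By (ii),
\begin{equation}
\dd t/\dd\xi\ge c(t-1)-\delta>0.
\end{equation}
Multiplying by $e^{-c\xi}$ and integrating gives $t\ge1-\delta(e^{c\xi}-1)/c$. So $t$ rises monotonically and reaches $\theta$ within the lead. We change the integration variable in Eq.~\ref{eq:prod} to $t$ and discard the part beyond $\theta$:
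\begin{align}
\Sigma&\ge\int_1^\theta\frac{c(t-1)-\delta}{t^2}\,\dd t\nonumber\\
&=c\,\phi(\theta)-\delta\left(1-\frac1\theta\right),
\label{eq:core}
\end{align}
where $\phi(\theta)=\ln\theta+1/\theta-1$.

Let $\delta>0$. The same steps give $\dd t/\dd\xi\le c(t-1)-\delta<0$, so $t$ falls monotonically to a final value no larger than $\theta$. Since temperatures are positive, $\theta>0$. Equation~\ref{eq:prod} now gives $\Sigma\ge\int_\theta^1[c(1-t)+\delta]\,t^{-2}\dd t$, which is again Eq.~\ref{eq:core}. Substituting $\delta=c(1-\theta)/(e^{\Pe}-1)$ proves Eq.~\ref{eq:main}. Expansion to second order in $\theta-1$ gives Eq.~\ref{eq:small}.

To obtain Eq.~\ref{eq:explicit}, note that $|\alpha-\bar s_L-\delta|\le\epsilon/T_L$. Equation~\ref{eq:Sigma} then implies $\Sigma\le cx+\delta(T_L/T_R-1)$. Together with Eq.~\ref{eq:core},
\begin{equation}
c\,\phi(\theta)+\delta\left(\frac1\theta-\frac{T_L}{T_R}\right)\le cx.
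\label{eq:apriori}
\end{equation}
If $\theta$ lies between $1$ and $T_R/T_L$, then $|\theta-1|\le|\Delta T|/T_L$. Otherwise the second term of Eq.~\ref{eq:apriori} is non-negative, because $\delta$ has the sign of $1-\theta$, and so $\phi(\theta)\le x$.

In the latter case write $b=\ln\theta$, so that $\phi=b+e^{-b}-1$. For $b\ge0$, the inequality $e^{-b}\ge(2-b)/(2+b)$ gives $\phi\ge b^2/(2+b)$ and hence $b\le x+\sqrt{2x}$. For $b<0$, we have $\phi\ge b^2/2$ and hence $1-\theta\le|b|\le\sqrt{2x}$. In every case $|\theta-1|\le B$, which is Eq.~\ref{eq:explicit}.

For Eq.~\ref{eq:explicit}, the temperature profile need not be known in advance. It suffices to have a lower bound on $c_p$ and upper bounds on $\Lambda$ and $|r|$ in a window $|t-1|\le B_1$ with any $B_1>B$, and to define $K$ with the upper bound on $\Lambda$. If $|\theta-1|$ exceeded $B$, the comparison above would force $t$ to reach a value $\theta_1$ with $B<|\theta_1-1|\le B_1$. Equations~\ref{eq:core} and \ref{eq:apriori} would hold with $\theta_1$ in place of $\theta$ and give $|\theta_1-1|\le B$, a contradiction.

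For optimality, take $c_p=c$, $r=0$, and a lead that dissipates only by conduction. Choose any $\Pe>0$ and any $\delta$ with $\theta>0$. The comparisons above are then equalities, and the lead ends in a state $(\mu_1,T_1)$ with $T_1=\theta T_L$. Connect this end to the right reservoir through a narrow filter at energy $u$. The filter produces the entropy $(u-\mu_R)/T_R-(u-\mu_1)/T_1$ per particle~\cite{humphrey}. By the choice of $\mu_R$ this can be made positive and arbitrarily small, while enough parallel modes maintain $I_N$. Equality in Eq.~\ref{eq:main} is reached in the limit.

\section{Two leads}
\label{app:two}
For $r=0$, each lead is isobaric. The quantity $w=h-u$ obeys $\dd T/\dd\xi=w$ and therefore $\dd w/\dd\xi=c_pw$. Label the entrance and exit of the channel by 1 and 2. Integrating along the downstream lead shows that $w_2$ has the sign of $h_R-u$ and
\begin{equation}
|w_2|\le|h_R-u|\,e^{-\Pe}.
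\label{eq:w2}
\end{equation}
The entropy current per particle in a lead is $\bar s-w/T$. Passivity of the channel means
\begin{equation}
\bar s_2-w_2/T_2\ge\bar s_1-w_1/T_1.
\label{eq:passive}
\end{equation}

We assume that states of enthalpy $u$ exist for pressures between $p_L$ and $p_R$, and that $c_p\ge c$ on the downstream isobar between $u$ and $h_R$. At fixed pressure, $\partial_h\bar s=1/T$ and $\partial_h^2\bar s=-1/c_pT^2$. Taylor's theorem about $h_1$ and $h_2$ gives
\begin{align}
\bar s(u,p_L)&\le\bar s_1-w_1/T_1,\nonumber\\
\bar s(u,p_R)&\ge\bar s_2-w_2/T_2-w_2^2/2cT_m^2.
\end{align}
Combining these with Eqs.~\ref{eq:w2} and \ref{eq:passive} proves Eq.~\ref{eq:direction}. By Eq.~\ref{eq:GD}, its left side is $\int_{p_R}^{p_L}\dd p/\nu T$ along $h=u$, which has the sign of $p_L-p_R$. Its right side vanishes as $\Pe\to\infty$, since $u\to h_L$ by Eq.~\ref{eq:explicit}.

For constant $c_p=c$, the contact temperatures are
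\begin{align}
T_1&=T_L+(h_L-u)(e^{\Pe}-1)/c,\nonumber\\
T_2&=T_R-(h_R-u)(1-e^{-\Pe})/c.
\end{align}
The filter with a heat leak obeys $I_N(u-E_0)=K_{\rm ch}(T_1-T_2)$. We differentiate with respect to $E_0$, adjusting the transparency to keep $I_N$ fixed. With $\partial_u(T_1-T_2)=-(2/c)\sinh\Pe$, this gives Eq.~\ref{eq:gate}.

\section{Linear leads}
\label{app:linear}
A linear, reciprocal conductor with coefficients $G$, $\alpha_c$, and $G_T$ produces entropy at the rate
\begin{equation}
\dot S=\frac{I_N^2}{TG}+\frac{(I_S-\alpha_cI_N)^2}{G_T}.
\end{equation}
This follows by eliminating the biases from $T\dot S=I_N\Delta\mu+I_S\Delta T$. To first order in the biases, all elements in series carry the same $I_N$ and $I_S$, and their entropy productions add. The channel's share is non-negative. Hence, for every $z=I_S/I_N$,
\begin{equation}
\frac1{TG}-\frac1{TG_0}\ge\frac{(z-\alpha_0)^2}{K_0}-\frac{(z-\alpha_c)^2}{G_T}.
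\end{equation}
Large $|z|$ shows that $G_T\le K_0$, and that $\alpha_c=\alpha_0$ if $G_T=K_0$. Otherwise the maximum of the right side is $(\alpha_c-\alpha_0)^2/(K_0-G_T)$, which gives Eq.~\ref{eq:lorenz}. Equality holds for a channel with no particle resistance of its own.

A uniform normal lead has $\mu'+\bar sT'=0$ at any small current and $I_S=\bar sI_N-\Lambda T'/T$ (App.~\ref{app:lead}). It therefore has zero resistance and Seebeck coefficient $\bar s$, which yields Eq.~\ref{eq:sigma}.

\section{Thermodynamics of the cross section}
\label{app:thermo}
Equations~\ref{eq:p} and \ref{eq:GD} give $\bar s=\partial_Tp/\partial_\mu p$ with $\partial_\mu p=P$. Using $\partial_TP=ns$, and $\dd P=n\,\dd\mu$ along an isotherm, we obtain Eq.~\ref{eq:sbar}. Define the averages
\begin{equation}
s_d=\frac{\int_0^\infty V^{d/2-1}\,(ns)(\mu-V,T)\,\dd V}{\int_0^\infty V^{d/2-1}\,n(\mu-V,T)\,\dd V}.
\end{equation}
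Then $s_2=\bar s$ and $s_3=S/N$. An integration by parts in $\partial_\mu S$ and $\partial_\mu N$ gives $s_1=\alpha_r$. By dimensional analysis, each $s_d$ depends only on $\mu/T$ and $\lambda_T/a$, where $\lambda_T$ is the thermal wavelength. These two variables also parametrize $S/N$ and $1/k_Fa$~\cite{mohan}.

If the thermal expansion coefficient is non-negative, a Maxwell relation gives $(\partial s/\partial P)_T\le0$, so $s(\mu-V,T)$ is non-decreasing in $V$. In the probability measure that defines $s_d$,
\begin{equation}
s_{d+1}-s_d=\frac{\mathrm{Cov}(s,\sqrt V)}{\langle\sqrt V\rangle}\ge0,
\end{equation}
because two non-decreasing functions have non-negative covariance. This proves Eq.~\ref{eq:order}.

For $P\propto T^{5/2}f(q)$ we have $p\propto T^{7/2}\int^qf$, and differentiation gives Eq.~\ref{eq:scale}. For a classical gas, $s_d=(5+d)/2-q$. For a degenerate ideal Fermi gas, the Sommerfeld expansion gives $s_d=(3+d)\pi^2T/6\mu$. For ideal dimers, Eq.~\ref{eq:scale} holds per dimer with $f=\mathrm{Li}_{5/2}(e^q)$ and must be halved to give the value per atom. These expressions yield Eq.~\ref{eq:limits} and, at $q=0$, the value at condensation.

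\section{Mean-field contacts}
\label{app:bcs}
In a BCS contact at rest, $H-\mu_LN$ is a constant plus a sum of quasiparticle energies $E\ge\gap$. The current $I_U-\mu_LI_N=T_L\alpha I_N$ is thus the quasiparticle energy flux toward the channel minus the flux away from it. The latter is non-negative whatever the channel does.

At each energy, a transverse mode has at most four incoming branches: particle-like and hole-like, with two spin states. Each is thermally occupied and carries $\dd E/2\pi\hbar$ states per unit time. Therefore
\begin{equation}
T_L\alpha I_N\le\frac{4M}{2\pi\hbar}\int_{\gap}^\infty\frac{E\,\dd E}{e^{E/T_L}+1}.
\end{equation}
The integral is at most $T_L(\gap+T_L)e^{-\gap/T_L}$, which proves Eq.~\ref{eq:bcs}.

\end{document}
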